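# Dominance triangularity by restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Enyang and Goodman proved that, in a tower of diagram algebras, the transition matrix between the Murphy and seminormal bases of a cell module is unitriangular for the dominance order on paths. We give a simpler proof. Instead of expanding a Murphy element in Gelfand–Zeitlin idempotents, we bound its image as an operator on every simple module. This bound follows by induction from a single inclusion. The argument also applies to towers whose branching is not multiplicity-free.

## 1. The theorem

### Setting

Let $R$ be an integral domain with field of fractions $\mathbb F$, and let $R=A_0\subseteq A_1\subseteq\cdots$ be cellular $R$-algebras with a common identity. Modules are right modules.

Each element of the cellular basis of $A_r$ has a label in a finite poset $(\widehat A_r,\unrhd)$. The elements with label $\unrhd\lambda$ span a two-sided ideal $A_r^{\unrhd\lambda}$, and those with label $\rhd\lambda$ span a two-sided ideal $A_r^{\rhd\lambda}$. Write $\Delta(\lambda)$ for the cell module, and put
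$$B_r=A_r\otimes_R\mathbb F,\qquad V_\lambda=\Delta(\lambda)\otimes_R\mathbb F .$$

We assume the following part of the axioms (D1)–(D6) of [BEG]. The definition of the branching factors, from [EG, §3], is written out in (H3).

**(H1) Cyclic cell modules.** For each $\lambda\in\widehat A_r$ there is $c_\lambda\in A_r^{\unrhd\lambda}$ such that $\Delta(\lambda)$ is the submodule of $A_r/A_r^{\rhd\lambda}$ generated by $\delta_\lambda=c_\lambda+A_r^{\rhd\lambda}$. For the unique $\varnothing\in\widehat A_0$ we take $c_\varnothing=1$. (In [BEG], $c_\lambda$ is called $m_\lambda$.)

**(H2) Semisimplicity.** Each $B_r$ is split semisimple.

Thus the $V_\lambda$, $\lambda\in\widehat A_r$, are the pairwise non-isomorphic simple $B_r$-modules [GL, Theorem 3.8]. Let $z_\lambda\in B_r$ be the central idempotent acting as $1$ on $V_\lambda$ and as $0$ on the others.

**(H3) Restriction.** For $r\ge1$ and $\lambda\in\widehat A_r$, there is a filtration $0=M_0\subset\dots\subset M_p=\Delta(\lambda)$ by $A_{r-1}$-modules with $M_j/M_{j-1}\cong\Delta(\mu_j)$, where the $\mu_j$ are distinct. We draw an edge $\mu_j\to\lambda$. Its *branching factor* $d_{\mu_j\to\lambda}\in A_r$ is chosen so that $\delta_\lambda d_{\mu_j\to\lambda}$ lies in $M_j$ and maps to $\delta_{\mu_j}$.

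**(H4) Compatibility.** For each edge $\mu\to\lambda$ with $\lambda\in\widehat A_r$, we have $c_\lambda d_{\mu\to\lambda}\in A_rc_\mu$.

The axioms of [BEG] also require $c_\lambda^*=c_\lambda$ and $\mu_1\rhd\dots\rhd\mu_p$. We need neither.

For $\lambda\in\widehat A_r$, let $\operatorname{Std}(\lambda)$ be the set of paths
$$t=\big(\varnothing=t(0)\to t(1)\to\dots\to t(r)=\lambda\big),$$
and let $t'$ denote $t$ without its last edge. For paths of equal length, write $s\unrhd t$ if $s(k)\unrhd t(k)$ for all $k$. Write $s\rhd t$ if, in addition, $s(k)\neq t(k)$ for some $k$. Put
$$d_t=d_{t(r-1)\to t(r)}\cdots d_{t(0)\to t(1)},\qquad F_t=z_{t(1)}\cdots z_{t(r)} .$$
The *Murphy vectors* and *seminormal vectors* in $V_\lambda$ are
$$m_t=\delta_\lambda d_t,\qquad f_t=m_tF_t .$$

**Theorem 1** ([BEG, Theorem 3.5]). *The vectors $f_t$, $t\in\operatorname{Std}(\lambda)$, form a basis of $V_\lambda$. There are $a_{ts},b_{ts}\in\mathbb F$ such that*
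$$m_t=f_t+\sum_{s\rhd t}a_{ts}f_s,\qquad f_t=m_t+\sum_{s\rhd t}b_{ts}m_s,$$
*where $s$ runs over $\operatorname{Std}(\lambda)$.*

### Previous results

For Hecke algebras of type $A$, the theorem goes back to Murphy and is proved by computing the action of the Jucys–Murphy elements; see [Mu, Theorem 4.6] and [Ma, Theorem 3.32 and Proposition 3.35]. Hu and Mathas [HM] prove strong dominance results for cyclotomic Hecke algebras. For general towers with Jucys–Murphy elements, Goodman and Graber [GG] obtained triangularity for the reverse lexicographic order, which is a weaker conclusion.

Theorem 1 is due to Bowman, Enyang and Goodman, and theirs is the simplest earlier proof I know. It factorizes a representative of $m_t$ at every level of the tower and then expands it in Gelfand–Zeitlin idempotents.

### What is new

The contribution is the proof in Section 2. We let $x_t=c_\lambda d_t$ act on *every* simple module $V_\nu$ of its level, not only on $V_\lambda$. A bound on the image then follows by induction from
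$$V_\nu x_t\subseteq V_\nu x_{t'}=\bigoplus_{\kappa\to\nu}V_\kappa x_{t'} .$$

The proof uses no lemma or theorem of [BEG] or [EG], not even the fact that the $m_t$ form a basis. Beyond the setting above, it needs only complete reducibility. Section 3 compares the two proofs, and Section 4 extends the theorem to branching with multiplicities.

## 2. Proof of Theorem 1

**Two facts about one algebra.** For $\lambda,\nu\in\widehat A_r$,
$$V_\nu c_\lambda=0\ \text{ unless }\ \nu\unrhd\lambda,\qquad\text{and}\qquad \delta_\lambda\in V_\lambda c_\lambda. \tag{1}$$

For the first, $A_r^{\unrhd\nu}c_\lambda\subseteq A_r^{\unrhd\nu}\cap A_r^{\unrhd\lambda}$. Comparing labels shows that this intersection lies in $A_r^{\rhd\nu}$ unless $\nu\unrhd\lambda$. For the second, the right ideal $c_\lambda B_r$ is generated by an idempotent $c_\lambda a$, since $B_r$ is semisimple. Hence $c_\lambda=c_\lambda ac_\lambda$, and so $\delta_\lambda=(\delta_\lambda a)c_\lambda$.

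**Splitting the filtrations.** Over $\mathbb F$, choose a $B_{r-1}$-complement to $M_{j-1}$ in $M_j$, and identify it with $V_{\mu_j}$ by the quotient map. By (H3), this gives a decomposition of $B_{r-1}$-modules
$$V_\lambda=\bigoplus_{\mu\to\lambda}V_\mu,\quad\text{in which }\delta_\lambda d_{\mu\to\lambda}\text{ has }V_\mu\text{-component }\delta_\mu. \tag{2}$$

Starting from $1\in V_\varnothing=\mathbb F$, define a basis $\{v_t: t\in\operatorname{Std}(\lambda)\}$ of $V_\lambda$ recursively: $v_t$ is the vector $v_{t'}$ in the summand $V_{t(r-1)}$. By construction, $v_s$ lies in a $B_k$-submodule isomorphic to $V_{s(k)}$, for each $k$. So $z_{t(k)}$ fixes $v_s$ if $s(k)=t(k)$ and kills it otherwise. Therefore
$$v_tF_t=v_t,\qquad v_sF_t=0\quad(s\ne t). \tag{3}$$

**Lemma 2.** *Let $\lambda\in\widehat A_r$ and $t\in\operatorname{Std}(\lambda)$, and put $x_t=c_\lambda d_t$.*

*(a) For every $\nu\in\widehat A_r$, we have $V_\nu x_t\subseteq\operatorname{span}\{v_s: s\in\operatorname{Std}(\nu),\ s\unrhd t\}$.*

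*(b) The coefficient of $v_t$ in $m_t$ is $1$.*

*Proof.* We use induction on $r$; the case $r=0$ is trivial. Let $\mu=t(r-1)$, so that $d_t=d_{\mu\to\lambda}d_{t'}$.

(a) By (1) we may assume $\nu\unrhd\lambda$. By (H4), $x_t\in A_rx_{t'}$. Since $x_{t'}\in B_{r-1}$,
$$V_\nu x_t\subseteq V_\nu x_{t'}=\bigoplus_{\kappa\to\nu}V_\kappa x_{t'} .$$
By induction, the right side lies in the span of the $v_s$ with $s\in\operatorname{Std}(\nu)$ and $s'\unrhd t'$. As $\nu\unrhd\lambda$, these paths satisfy $s\unrhd t$.

(b) Since $d_{t'}\in B_{r-1}$, (2) shows that the $V_\mu$-component of $m_t=(\delta_\lambda d_{\mu\to\lambda})d_{t'}$ is $\delta_\mu d_{t'}=m_{t'}$. By induction, its coefficient of $v_{t'}$ is $1$. ∎

**Conclusion.** By (1), $m_t=\delta_\lambda d_t\in V_\lambda x_t$. Lemma 2 therefore gives
$$m_t=v_t+\sum_{s\rhd t}a_{ts}v_s .$$
Applying $F_t$ and using (3), we get $f_t=v_t$. This proves the basis assertion and the first formula.

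The transition matrix is $I+N$, where $N_{ts}=0$ unless $s\rhd t$. All positive powers of $N$ have the same property, and $N$ is nilpotent. Hence $(I+N)^{-1}=I-N+N^2-\cdots$ gives the second formula. ∎

## 3. Comparison with the original proof

Both proofs rest on the compatibility axiom and on the cell ideals. The proof in [BEG] is short once its prerequisites are in place, and the main saving here is in those prerequisites.

| Ingredient of the proof in [BEG] | In Section 2 |
|---|---|
| Products of "up" branching factors, compatibility along skew paths, and factorization at every level [BEG, Remark 2.13] | Not needed. (H4) is applied to the last edge only. |
| Writing the identity of each cell ideal as a sum of central idempotents, and expanding a product of $r$ such sums | Not needed. |
| Discarding the terms indexed by sequences that are not paths, and then the terms of other shapes | Not needed. |
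| Minimality of the Gelfand–Zeitlin idempotents, quoted in [BEG, §3.1] | Not quoted. The $F_t$ enter only through (3), to identify $v_t$ with $f_t$. |
| The Murphy basis theorem of [EG] | Not needed. Over $\mathbb F$, the basis property of the $m_t$ is a consequence. |
| The assertion that $f_s$ spans the image of $F_s$, which requires $f_s\neq0$ | No separate argument is needed, since $f_s=v_s$. |

The basis $\{v_t\}$ is the classical Gelfand–Zeitlin basis [OV], [DLS, §1], normalized by the filtration. The observation in Lemma 2(b) is the one underlying the path bases of [GG] and [EG]. The step that replaces the argument of [BEG] is Lemma 2(a).

It matters that Lemma 2(a) is stated for all $\nu$. The restriction of $V_\lambda$ generally has summands $V_\kappa$ with $\kappa\ne t(r-1)$. Theorem 1 at level $r-1$ says nothing about the action of $x_{t'}$ on these summands, whereas Lemma 2(a) does.

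## 4. Consequences and extensions

Nothing in this section is needed for Theorem 1.

We first recall why the $m_t$ form an $R$-basis of $\Delta(\lambda)$, as shown in [EG]. By (H3), the $m_t$ with $t(r-1)=\mu_j$ lie in $M_j$ and map to the Murphy vectors of $M_j/M_{j-1}$. By induction, these form a basis of that quotient. This argument works for any cell filtration, including one with repeated factors.

### Restriction and Jucys–Murphy elements

The identity $f_t=v_t$ also gives [BEG, Proposition 3.9(1), Proposition 4.5 and Theorem 4.7] directly.

**Corollary 3.** *Let $\lambda\in\widehat A_r$.*

*(a) Let $w$ be a path from $\mu\in\widehat A_k$ to $\lambda$. Then $f_p\mapsto f_{p\circ w}$, for $p\in\operatorname{Std}(\mu)$, defines a $B_k$-module embedding $V_\mu\to V_\lambda$. Here $\circ$ denotes concatenation.*

*(b) Let $L_k\in A_k$ for $k\geq1$. Suppose that $L_1+\dots+L_k$ acts on each $\Delta(\mu)$, $\mu\in\widehat A_k$, as a scalar $\zeta(\mu)\in R$. Put $\zeta(\varnothing)=0$ and $\kappa_t(k)=\zeta(t(k))-\zeta(t(k-1))$. Then, for $t\in\operatorname{Std}(\lambda)$ and $1\le k\le r$,*
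$$f_tL_k=\kappa_t(k)f_t,\qquad m_tL_k\in\kappa_t(k)m_t+\sum_{s\rhd t}R\,m_s .$$
*The same holds if the $L_k$ are invertible and $L_1\cdots L_k$ acts as $\zeta(\mu)$, with $\zeta(\varnothing)=1$ and $\kappa_t(k)=\zeta(t(k))/\zeta(t(k-1))$.*

*Proof.* The map in (a) is the composite of the inclusions (2) along $w$.

For (b), $f_t$ lies in a $B_k$-submodule isomorphic to $V_{t(k)}$. So the $k$th sum or product acts on $f_t$ as $\zeta(t(k))$. Comparing levels $k$ and $k-1$ gives the first formula. Theorem 1 then gives the second with coefficients in $\mathbb F$. They lie in $R$ because $m_tL_k\in\Delta(\lambda)$ and the $m_s$ form an $R$-basis. ∎

### Branching with multiplicities

Keep (H1) and (H2), and drop (H3). Draw one edge $e:\mu\to\lambda$ for each copy of $V_\mu$ in the restriction of $V_\lambda$. A path is now a sequence of edges, so different paths may have the same vertices, and $F_t$ need not be a minimal idempotent. Given an element $d_e\in A_r$ for each edge ending at level $r$, define $d_t$, $m_t$, $f_t$, $\unrhd$ and $\rhd$ as before.

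**Theorem 4.** *Suppose that $c_\lambda d_e\in A_rc_\mu$ for every edge $e:\mu\to\lambda$ with $\lambda\in\widehat A_r$. Then the conclusions of Theorem 1 hold for every $\lambda$ such that the $m_t$, $t\in\operatorname{Std}(\lambda)$, form a basis of $V_\lambda$.*

By the argument at the start of this section, the basis condition is automatic when the $d_e$ are the branching factors of arbitrary cell filtrations. The theorem also covers the situation of [BEG, §5], where the $d_e$ are known to give a basis but are not assumed to come from a filtration.

*Proof.* Choose decompositions $V_\lambda=\bigoplus_{e:\mu\to\lambda}V_\mu$ and define the $v_t$ as before. The proofs of (1) and Lemma 2(a) are unchanged. Writing $m$, $f$ and $v$ for the columns of vectors indexed by $\operatorname{Std}(\lambda)$, we obtain
$$m=(D+N)v .$$
Here $D_{ts}=0$ unless $s$ and $t$ have the same vertices, and $N_{ts}=0$ unless $s\rhd t$.

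The element $F_t$ fixes $v_s$ if $s$ and $t$ have the same vertices, and kills it otherwise. Hence $f=Dv$. The matrix $D+N$ is invertible and block triangular, so its block diagonal $D$ is invertible. Thus $f$ is a basis, and
$$m=(I+ND^{-1})f .$$
We have $(ND^{-1})_{ts}=0$ unless $s\rhd t$. This gives the first formula, and the second follows by inversion as before. ∎

### The same induction for $\mathfrak{gl}_n$

The induction in Lemma 2(a) also works with weight spaces in place of the spaces $V_\nu c_\lambda$. In this paragraph we use left modules.

Let $V_\nu$ be the finite-dimensional simple $\mathfrak{gl}_n(\mathbb C)$-module of highest weight $\nu\in\mathbb Z^n$. Paths in the branching graph are Gelfand–Zeitlin patterns. For $\mu\in\mathbb Z^k$ with $k\le n$, let $V_\nu[\mu]$ be the subspace on which $E_{ii}$ acts as $\mu_i$ for all $i\le k$. For an edge $\mu\to\lambda$ ending at level $n$, and a path $t$ ending with that edge, put
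$$d_{\mu\to\lambda}=\prod_{i<n}\frac{E_{ni}^{\lambda_i-\mu_i}}{(\lambda_i-\mu_i)!},\qquad d_t=d_{t'}\,d_{\mu\to\lambda}.$$

Then $V_\nu[\lambda]=0$ unless $\nu\unrhd\lambda$, and $d_{\mu\to\lambda}V_\nu[\lambda]\subseteq V_\nu[\mu]$. Hence
$$d_tV_\nu[\lambda]\subseteq\bigoplus_{\kappa\to\nu}d_{t'}V_\kappa[\mu].$$
By induction, $d_tV_\nu[\lambda]$ lies in the span of the Gelfand–Zeitlin vectors $v_s$ with $s\unrhd t$.

For $\nu=\lambda$, this recovers the triangularity between the Chari–Loktev and Gelfand–Zeitlin bases in [RRV, Theorem 4]. The proof there uses the explicit Gelfand–Zeitlin formulas and also computes the diagonal entries, which we do not.
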